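\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title[Big mapping classes acting parabolically]{Big mapping classes acting parabolically on the ray graph and on nonseparating curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{theorintro}{Theorem}
\renewcommand{\thetheorintro}{\Alph{theorintro}}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\NCdagger}{\NC^\dagger}
\newcommand{\Loop}{\mathcal{L}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
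\newcommand{\PL}{\mathrm{PL}}

\begin{document}
\begin{abstract}
We show that the ray graph of the plane minus a Cantor set has parabolic isometries, and that their orbits can grow arbitrarily slowly. In every finite positive genus, we also construct parabolic isometries of nonseparating curve graphs and realize all positive real numbers as translation lengths.
\end{abstract}

\maketitle

\section{Introduction}
On a surface of finite type, the Nielsen--Thurston classification \cite{thurston} and the work of Masur and Minsky \cite{mm} leave two possibilities for the orbits of a mapping class in the curve graph: they are bounded, or they escape at linear speed. In particular, no mapping class is parabolic.

For surfaces of infinite type, the curve graph has to be replaced by other Gromov hyperbolic graphs. The first of these was Calegari's ray graph of the plane minus a Cantor set. Bavard \cite{bavard} proved that it is hyperbolic, unbounded and quasi-isometric to the \emph{loop graph}. The loop graph \(\Loop(S,p)\), also called the relative arc graph, is defined for any surface \(S\) with an isolated puncture \(p\) \cite{afp,bw}. In finite positive genus one can also use the nonseparating curve graph \(\NC(S)\) \cite{av,rasmussen}. Hyperbolic isometries of loop graphs have been studied extensively (see for instance \cite{bavard,bw,amp,ap,bcw}), while the existence of parabolic isometries of such graphs is a long-standing question (see \cite{fh} and \cite[Problem 2.55]{aim}). Fanoni and Hensel \cite{fh} answered it for \(\NC(S)\) when \(S\) is a torus minus a Cantor set and a point. To our knowledge, this was the only case settled so far.

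Our main result answers the question for the ray graph, and for loop graphs in any genus, finite or infinite. We say that a surface \emph{contains a Cantor disk} if some simple closed curve in it bounds a disk minus a Cantor set.

\begin{theorintro}\label{thm:loop}
Let \(S\) be a surface which has an isolated puncture \(p\) and contains a Cantor disk. Let \(\alpha\) be irrational and let \(\psi:\N\to\R_{>0}\) tend to infinity. Then there is a mapping class \(F\), fixing \(p\) and with rotation number \(\alpha\) at \(p\), which acts parabolically on \(\Loop(S,p)\) and satisfies
\[\dist(a,F^k(a))\leq\psi(k)\]
for every loop \(a\) and all sufficiently large \(k\). In particular, the mapping class group of the plane minus a Cantor set has uncountably many conjugacy classes acting parabolically on the ray graph.
\end{theorintro}

This last group is quasi-isometric to the loop graph \cite{sc}, so it has unbounded cyclic subgroups which are arbitrarily distorted.

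We also prove two results on nonseparating curve graphs. In both, \(\Sigma\) is a closed surface of genus \(g\geq1\), and \(E\subset\Sigma\) is a closed totally disconnected set such that \(\Sigma\ssm E\) contains a Cantor disk. Equivalently, the isolated points of \(E\) are not dense in \(E\). We write \(\NCdagger(\Sigma)\) for the nonseparating fine curve graph.

\begin{theorintro}\label{thm:nc}
There is a homeomorphism \(F\) of \(\Sigma\) preserving \(E\) which acts parabolically on \(\NCdagger(\Sigma)\), and whose mapping class acts parabolically on \(\NC(\Sigma\ssm E)\).
\end{theorintro}

\begin{theorintro}\label{thm:lengths}
Every positive real number is the asymptotic translation length of a mapping class acting on \(\NC(\Sigma\ssm E)\).
\end{theorintro}

The theorem of \cite{fh} is the case of Theorem \ref{thm:nc} where \(g=1\) and \(E\) is a Cantor set together with a point. Theorem \ref{thm:lengths} contrasts with the finite-type case, where Fanoni, Hensel and Le Roux \cite{fhl} showed that translation lengths on \(\NC\) are rational. For homeomorphisms acting on fine curve graphs, both parabolic elements and arbitrary translation lengths were found by Bowden, Hensel, Mann, Militon and Webb \cite{bhmmw}. We do not treat surfaces without Cantor disks, such as those with countably many ends.

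The idea for Theorem \ref{thm:loop} is to take a limit of conjugates of an elliptic element, which rotates a Cantor set by a Denjoy map. This is the method of Anosov and Katok \cite{ak}, which Einabadi \cite{einabadi} applied to the fine curve graph of the torus. The difficulty is that every short ray to the Cantor set is a potential shortcut in the graph. We remove all these shortcuts by a conjugation which slowly hooks part of the Cantor set around another part, and then shears the annulus. Distances are bounded below with nested sets of arcs, in the spirit of \cite{mm,bavard}. For Theorem \ref{thm:nc} we lift the stopped Denjoy flow of \cite{fh} to a branched cover. For Theorem \ref{thm:lengths} we blow up piecewise linear homeomorphisms to big mapping classes and use the continuity argument of \cite{bhmmw}.

\section{Preliminaries and notation}
Surfaces are connected and oriented, and homeomorphisms preserve the orientation. Curves are simple and closed.

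If \(p\) is an isolated puncture of \(S\), a \emph{loop} is an essential simple proper arc with both ends at \(p\). The vertices of \(\Loop(S,p)\) are the isotopy classes of loops, and edges join classes with disjoint representatives. In a complete hyperbolic metric with a cusp at \(p\), oriented geodesic arcs leave \(p\) in a cyclic order, which is preserved by mapping classes fixing \(p\). For irrational \(\alpha\), we say that \(F\) has \emph{rotation number} \(\alpha\) if, for some oriented loop \(a\), the loops \(F^k(a)\) are ordered like the points \(k\alpha\in\R/\Z\). Then \(\alpha\) is the rotation number of \(F\) on the circle of \cite{bw}, so it is invariant under conjugation by classes fixing \(p\).

The vertices of \(\NCdagger(\Sigma)\) are the nonseparating curves of \(\Sigma\). Two of them are adjacent if they are disjoint or, in genus one, if they meet at most once. The graph \(\NC(S)\) is defined in the same way with isotopy classes. We write \(\dist^\dagger\) for the distance in \(\NCdagger\) and \(\dist\) for the other distances. Filling in ends of a finite-genus surface does not increase distances in \(\NC\). By \cite[Lemma 3.4]{bhw} (see also \cite[Section 2]{fhl}), if \(P\subset \Sigma\) is finite and \(a,b\) are transverse nonseparating curves in minimal position in \(\Sigma\ssm P\), then
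\begin{equation}\label{eq:bhw}
\dist^\dagger(a,b)\leq \dist_{\NC(\Sigma\ssm P)}([a],[b])+1.
\end{equation}

\subsection{Gromov hyperbolic spaces}
The graphs above are connected and Gromov hyperbolic \cite{afp,bw,rasmussen,bhw}. The \emph{asymptotic translation length} of an isometry \(F\) is
\[\tau(F)=\lim_{k\to\infty}\frac{\dist(x,F^k(x))}{k}=\inf_{k\geq1}\frac{\dist(x,F^k(x))}{k},\]
where \(x\) is any point. We call \(F\) \emph{parabolic} if \(\tau(F)=0\) and its orbits are unbounded. In a hyperbolic space there is a constant \(\kappa\) such that, for all \(F\) and \(x\),
\begin{equation}\label{eq:gromov}
\tau(F)\geq \dist(x,F^2(x))-\dist(x,F(x))-\kappa
\end{equation}
(see \cite[Chapitre 9]{cdp}).

\subsection{Limits of mapping classes}\label{sec:limits}
Let \(S\) have infinite type and let \(F_n\in\Map(S)\). Suppose that the isotopy classes \(F_n(a)\) and \(F_n^{-1}(a)\) are eventually constant for every curve \(a\). Then \(F_n\) converges to some \(F\in\Map(S)\), because automorphisms of the curve graph are geometric (\cite{hmv,bdr}; see also \cite{avl}). On any given curve, or oriented arc between isolated punctures, \(F_n\) agrees with \(F\) for large \(n\).

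\subsection{Denjoy maps}
Fix an irrational number \(\alpha\). Throughout, \(f\) is a Denjoy homeomorphism of \(\R/\Z\) with rotation number \(\alpha\), whose minimal Cantor set \(K\) has a single orbit of gaps \(I_j=f^j(I_0)\), \(j\in\Z\). There is a monotone degree-one map \(\pi\) of the circle with \(\pi\circ f=\pi+\alpha\) and \(\pi(I_j)=j\alpha\). It maps \(K\) onto the circle and is a uniform limit of homeomorphisms \(\pi_m\). Using \(\pi_m\) as a new coordinate, we can make \(f\) as close to \(x\mapsto x+\alpha\), and \(K\) as dense, as we wish.

\section{Proof of Theorem \ref{thm:loop}}
We first work on a model surface. Let \(A=\R/\Z\times\R\), with coordinates \((x,y)\), upper end \(p\) and lower end \(o\). Set
\[C=K\times\{0\},\qquad S_0=A\ssm C,\qquad G=f\times\mathrm{id}.\]
All mapping classes of \(S_0\) considered below fix \(p\) and \(o\). By an \emph{arc} we mean a loop at \(p\) or a simple proper arc from \(p\) to \(o\). Let \(\Arc\) be the graph of isotopy classes of arcs, with edges given by disjointness. Let \(\nu_0\) be a vertical line through \(I_0\times\{0\}\), and set \(\nu_j=G^j(\nu_0)\). These arcs are pairwise disjoint, and they are cyclically ordered like the points \(j\alpha\).

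\begin{thm}\label{thm:model}
For every \(\psi\) tending to infinity there is \(F\in\Map(S_0)\) such that:
\begin{enumerate}
\item the orbit of \(\nu_0\) in \(\Arc\) is unbounded;
\item \(\dist(\nu_0,F^k(\nu_0))\leq\psi(k)\) for all large \(k\);
\item the iterates \(F^k(b)\) of any oriented arc \(b\) leaving \(p\) are cyclically ordered like the points \(k\alpha\).
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:loop}, assuming Theorem \ref{thm:model}]
Choose a curve in \(S\) surrounding \(p\) and half of the ends of a Cantor disk. One side of it is a copy of \(S_0\), with the curve in the role of \(o\). The other side \(Z\) is not a disk. Apply Theorem \ref{thm:model} to \(\frac13\min\{\psi(k),\sqrt k\}\), represent \(F\) by a homeomorphism which is the identity near \(o\), and extend it by the identity on \(Z\). For an arc \(\nu\) from \(p\) to \(o\), let \(\hat\nu\) be the loop surrounding \(\nu\cup Z\). Set \(a=\hat\nu_0\). We claim that
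\[\dist_\Arc(\nu_0,F^k(\nu_0))-2\leq\dist_{\Loop(S,p)}(a,F^k(a))\leq2\dist_\Arc(\nu_0,F^k(\nu_0)).\]

For the first inequality, realize \(\partial Z\) and a path of loops by geodesics. Orient each loop and stop it when it first meets \(\partial Z\), if it does. This gives a path in \(\Arc\) from \(a\) to \(F^k(a)\), and \(a\) is adjacent to \(\nu_0\).

For the second, take a path in \(\Arc\) and replace every arc \(\nu\) ending at \(o\) by \(\hat\nu\). A loop disjoint from \(\nu\) is disjoint from \(\hat\nu\). If \(\nu,\nu'\) are adjacent arcs ending at \(o\), they bound a strip containing points of \(C\). The loop in this strip surrounding those points is disjoint from \(\hat\nu\) and \(\hat\nu'\).

So \(F\) is parabolic on \(\Loop(S,p)\), and it has the required growth and rotation number. For the plane minus a Cantor set, the quasi-isometry between the loop graph and the ray graph \cite{bavard} is coarsely equivariant, so \(F\) is parabolic on the ray graph as well.
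\end{proof}

To prove Theorem \ref{thm:model}, fix a complete hyperbolic metric on \(S_0\) with cusps at \(p\) and \(o\). A \emph{fan} is a finite set \(\cV\) of at least two pairwise disjoint, non-isotopic arcs from \(p\) to \(o\). Its complementary components are its \emph{sectors}, and each is a disk minus a Cantor set. In a sector \(V\) there is a unique loop \(\beta_V\) surrounding all the points of \(C\) in that sector. Once all arcs are geodesic, \(\beta_V\) cuts \(V\) into a disk \(D_V\) with those points removed, and an ideal triangle. The triangle has two vertices at \(p\) and one at \(o\). Define
\[X(\cV)=\{b\in\Arc : \text{some end of \(b\) leaves \(p\) through the interior of some \(D_V\)}\}.\]
This depends only on the cyclic order at \(p\), so \(h(X(\cV))=X(h(\cV))\) for every mapping class \(h\). We will use the following observation twice:
\begin{itemize}
\item[(\(*\))] An arc which is not in \(X(\cV)\) is either a side of one of the triangles, or it enters one of them through a vertex at \(p\) and crosses the opposite side. That side belongs to \(\cV\).
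\end{itemize}
For \(N\geq1\), let \(\cV_N=\{\nu_j:|j|\leq N\}\) and \(X_N=X(\cV_N)\). Then \(X_{N+1}\subset X_N\) and \(\nu_0\notin X_1\).

We deduce Theorem \ref{thm:model} from three claims, the last of which is the main step.

\begin{claim}\label{claim:close}
Let \(\cC\) be a finite set of curves and oriented arcs. If \(N\) is large enough, every mapping class \(G'\) with \(G'(\nu_j)=\nu_{j+1}\) for \(-N\leq j<N\) satisfies \((G')^{\pm1}=G^{\pm1}\) on \(\cC\).
\end{claim}

\begin{claim}\label{claim:enter}
Let \(b\) be an oriented arc leaving \(p\). The arcs \(G^k(b)\) are cyclically ordered like the points \(k\alpha\). For each \(N\), they lie in \(X_N\) for all large \(k\).
\end{claim}

\begin{claim}\label{claim:key}
For every \(N\geq1\) there are \(h\in\Map(S_0)\) and \(M\geq1\) such that:
\begin{enumerate}[label=(\alph*)]
\item \(hGh^{-1}(\nu_j)=\nu_{j+1}\) for \(-N\leq j<N\);
\item \(\dist(\nu_0,h(\nu_0))\leq3\);
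\item every vertex at distance at most one from \(h(X_M)\) lies in \(X_N\).
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Enumerate the isotopy classes of curves and oriented arcs. We construct mapping classes \(h_n\) and integers \(M_n\), starting from \(h_0=\mathrm{id}\) and \(M_0=1\). Write
\[G_n=h_nGh_n^{-1},\qquad Y_n=h_n(X_{M_n}).\]
Suppose that \(h_n\) and \(M_n\) are given. By Claim \ref{claim:enter}, there is \(k_n>0\) with \(G_n^{k_n}(\nu_0)\in Y_n\). We take \(k_n\) larger than all previous \(k_i\), and so large that \(\psi(k)\geq6n+7\) for \(k>k_n\). Let \(\cC_n\) consist of all previous \(\cC_i\), the first \(n\) enumerated classes, and the arcs \(G_n^k(\nu_0)\) for \(0\leq k\leq k_n\). Choose \(N\geq M_n\) as in Claim \ref{claim:close} for the set \(h_n^{-1}(\cC_n)\). With \(h\) and \(M\) given by Claim \ref{claim:key}, set \(h_{n+1}=h_nh\) and \(M_{n+1}=M\).

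By (a), \(G_{n+1}^{\pm1}=G_n^{\pm1}\) on \(\cC_n\). So \(G_n\) converges to a mapping class \(F\), and
\[F^k(\nu_0)=G_n^k(\nu_0)\qquad\text{for }0\leq k\leq k_n.\]
Property (3) holds for each \(G_n\) by Claim \ref{claim:enter}, and it passes to the limit.

By (c), the \(1\)-neighborhood of \(Y_{n+1}\) lies in \(Y_n\). As \(\nu_0\notin Y_0\), every vertex of \(Y_n\) has distance more than \(n\) from \(\nu_0\). Since \(F^{k_n}(\nu_0)\in Y_n\), this proves (1).

By (b), \(\dist(\nu_0,h_n(\nu_0))\leq3n\). The \(G_n\)-orbit of \(h_n(\nu_0)\) has diameter one, so \(\dist(\nu_0,G_n^k(\nu_0))\leq6n+1\) for all \(k\). Hence for \(k_n<k\leq k_{n+1}\) we have \(\dist(\nu_0,F^k(\nu_0))\leq6n+7\leq\psi(k)\), which is (2).
\end{proof}

It remains to establish the claims. We call the set of points of \(C\) in a sector of \(\cV_N\) a \emph{block}. Every gap of \(K\) is crossed by some \(\nu_j\), so the largest diameter of a block tends to zero as \(N\to\infty\).

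\begin{proof}[Proof of Claim \ref{claim:close}]
The class \(G^{-1}G'\) fixes each arc of \(\cV_{N-1}\), so it has a representative fixing these lines pointwise. After an isotopy in each sector, it is supported in arbitrarily small neighborhoods of the horizontal segments spanned by the blocks. For large \(N\), this support misses fixed representatives of the elements of \(\cC\cup G^{-1}(\cC)\), since these are at positive distance from \(C\).
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:enter}]
The position of \(b\) among the \(\nu_j\) at \(p\) determines a point \(\theta(b)\in\R/\Z\). The map \(\theta\) is weakly monotone, \(\theta(\nu_j)=j\alpha\), and \(\theta(G(b))=\theta(b)+\alpha\). This gives the first statement.

For large \(k\), the point \(\theta(b)+k\alpha\) differs from \(j\alpha\) for all \(|j|\leq N\). Then \(G^k(b)\) leaves \(p\) between two arcs \(\nu_i,\nu_{i'}\) contained in the interior of one sector \(V\) of \(\cV_N\). By (\(*\)), both leave \(p\) inside \(D_V\). Hence so does \(G^k(b)\).
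\end{proof}

\begin{proof}[Proof of Claim \ref{claim:key}]
We will construct an arc \(\mu_0\) such that the arcs \(\mu_j=G^j(\mu_0)\), \(|j|\leq N\), form a fan around which every arc of \(X_M\) has to spiral. The map \(h\) will take this fan to \(\cV_N\).

\smallskip\noindent\emph{Step 1: an almost equivariant angle.}
Choose \(\delta>0\) so that the points \(j\alpha\), \(|j|\leq N\), are more than \(10\delta\) apart, and set \(\varepsilon=\delta/(9N)\). After changing the coordinate \(x\), we may assume that \(|f(x)-x-\alpha|<\varepsilon\) for all \(x\), and that \(K\) is \(\delta/2\)-dense.

In the strip \([0,1]\times\R\), consider the segments \(P=[0.4,0.5]\times\{0\}\) and \(Q=[0.7,0.8]\times\{0\}\). Let \((\rho_s)_{s\in[0,1]}\) be an isotopy starting at the identity, compactly supported in the interior of the strip, which fixes \(P\) pointwise and translates \(Q\) along the following \emph{hook}:
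\[\text{down to height }-1,\qquad\text{then left by }0.6,\qquad\text{then up to height }3.\]
So \(Q\) passes under \(P\). Choose \(n\) such that the second coordinates of \(\rho_s\) and \(\rho_{s'}\) differ by less than \(\varepsilon\) whenever \(|s-s'|\leq1/n\). For \(0\leq i\leq2n\), set \(s_i=1-|n-i|/n\).

Let \(J\) be a closed interval meeting \(K\), with endpoints outside \(K\). As \(f\) has no periodic points and \(K\) is perfect, we can take \(J\) so small that:
\begin{itemize}
\item the intervals \(J_i=f^i(J)\), \(0\leq i\leq2n\), are pairwise disjoint and shorter than \(\varepsilon\);
\item the set \(K'=K\ssm\bigcup_iJ_i\) is \(\delta\)-dense.
\end{itemize}
Identify \(J\) with \([0,1]\) by an increasing homeomorphism, in such a way that \(C\cap(J\times\R)\) lies in \(P\cup Q\) and meets both segments. This does not affect second coordinates. Let \(H\) be the homeomorphism of \(A\) which is \(G^i\rho_{s_i}G^{-i}\) on \(J_i\times\R\) and the identity elsewhere. We regard \(H=(\xi,\eta)\) as a new coordinate system on \(A\).

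Since \(H\) preserves each strip \(J_i\times\R\), we have \(|\xi-x|<\varepsilon\). Since \(s_0=s_{2n}=0\) and \(|s_{i+1}-s_i|=1/n\), we have \(|\eta\circ G-\eta|<\varepsilon\) everywhere. Let \(\Theta:\R\to\R\) be \(0\) on \((-\infty,1]\), affine on \([1,2]\) and \(6\) on \([2,\infty)\). Define
\[u=\xi+\Theta(\eta):A\to\R/\Z.\]
Then \((u,\eta)\) is again a coordinate system on \(A\), and
\begin{equation}\label{eq:almost}
|u\circ G-u-\alpha|<3\varepsilon+6\varepsilon=\delta/N.
\end{equation}

\smallskip\noindent\emph{Step 2: the map \(h\), and properties (a) and (b).}
The Cantor set \(H(C)\) lies on finitely many horizontal circles, so \(u(C)\) is nowhere dense. Choose \(t\in[0,1)\) outside \(u(C)\cup\bigcup_iJ_i\), and set
\[\mu_0=\{u=t\},\qquad\mu_j=G^j(\mu_0).\]
These are arcs in \(S_0\) from \(p\) to \(o\). By \eqref{eq:almost}, for \(|j|\leq N\) the function \(u\) is within \(\delta\) of \(t+j\alpha\) on \(\mu_j\). So these \(2N+1\) arcs are pairwise disjoint and have the same cyclic order as the \(\nu_j\).

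Each of their complementary components \(U\) contains the \(u\)-preimage of an interval of length \(8\delta\). For \(x\in K'\), we have \(u=x\) on \(\{x\}\times(-\infty,0]\). Hence \(U\) contains at least two of these half-lines. In particular \(\cU=\{\mu_j:|j|\leq N\}\) is a fan. By surrounding two such half-lines, we also get two essential simple arcs \(\lambda_U,\lambda_U'\subset U\) with both ends at \(o\), which lie in disjoint closed vertical strips.

All sectors of \(\cU\) and of \(\cV_N\) are disks minus Cantor sets. So there is a homeomorphism \(h\) of \(S_0\), fixing \(p\) and \(o\), with \(h(\mu_j)=\nu_j\) for \(|j|\leq N\). It satisfies (a).

The points of \(C\) in \(G^n(Q)\) have \(\eta=3\). They are surrounded by a loop in \((J_n\times\R)\cap\{\eta>2\}\). On this loop \(u=\xi\in J_n\), so the loop misses \(\mu_0\). It also misses any \(\nu_i\) lying outside \(J_n\times\R\). Thus \(\dist(\mu_0,\nu_0)\leq3\), and applying \(h\) gives (b).

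\smallskip\noindent\emph{Step 3: arcs of \(X_M\) cross every sector of \(\cU\).}
For a sector \(V\) of \(\cV_M\), draw \(D_V\) as a thin vertical finger coming down from \(p\) around its block. Let \(B_V\subset D_V\) be a small disk around the block. Choose \(M\) so large that this can be done with the following properties, for every \(V\):
\begin{enumerate}[label=(\roman*)]
\item \(B_V\) misses all arcs of \(\cU\);
\item either \(D_V\) misses all strips \(J_i\times\R\), or it lies in one of them and its block lies in \(G^i(P)\) or in \(G^i(Q)\);
\item for each sector \(U\) of \(\cU\), the disk \(D_V\) misses \(\lambda_U\) or \(\lambda'_U\).
\end{enumerate}
Properties (i) and (iii), and the inclusion \(B_V\subset D_V\), persist for geodesic representatives.

Let \(b\in X_M\) be a geodesic leaving \(p\) inside \(D_V\). The region \(D_V\ssm B_V\) is an annulus with one spike. A simple geodesic in it which starts in the spike can neither return to the spike nor reach \(\beta_V\). So \(b\) has an initial segment \(b_0\subset D_V\) ending on \(\partial B_V\). Extend \(b_0\) inside \(B_V\) to a simple path \(e\) ending at a point \(q\in C\).

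Lift to the universal cover \(\R^2\) of \(A\). The lifts of \(\mu_0\) are the lines
\[L_k=\{\xi+\Theta(\eta)=t+k\},\qquad k\in\Z.\]
Lift the finger \(D_V\), together with the strip \(J_i\times\R\) containing it if there is one, into \(\{0\leq\xi\leq2\}\). Lift \(q\) and \(e\) accordingly. We show that, for \(k\in\{3,4\}\), the path \(e\) cannot be made disjoint from \(L_k\) by isotopies relative to the preimage of \(C\). Here the ends of \(e\) and \(L_k\) may slide freely along the top and bottom of the plane. Note that \(L_k\) has \(\xi<-1\) where \(\eta\geq2\), and \(\xi>2\) where \(\eta\leq1\).

It is enough to prove this after forgetting all but two or three points of the preimage of \(C\). We keep \(q\), and a point \(w\) with \(\eta(w)=3\) and \(-1\leq\xi(w)<0\). If \(\eta(q)>1\), then \(q\) comes from some \(G^i(Q)\), and we also keep a point \(r\) which comes from \(G^i(P)\) and lies in the same lifted strip. The only remaining point in the lifted \(D_V\) is \(q\). So \(e\) is now isotopic to the half-line above \(q\) which is vertical in the coordinates \((x,y)\). In the coordinates \((\xi,\eta)\) there are two cases.
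\begin{itemize}
\item If \(\eta(q)\leq1\), this half-line lies in a vertical strip with no marked point other than \(q\). So it is isotopic to a vertical half-line, which crosses \(L_k\) exactly once.
\item If \(\eta(q)>1\), it is isotopic to a vertical half-line followed by the trajectory of its endpoint under \(\rho_s\). This path descends to height \(-1\), passes under \(r\), and rises to \(q\). It crosses \(L_k\) once on the way down and at most once on the way up. If there are two crossings, the resulting bigon contains \(r\).
\end{itemize}
In both cases, any half-bigon formed with the top of the plane contains \(w\). By the bigon criterion, the intersection cannot be removed.

So \(e\) meets the geodesics corresponding to \(L_3\) and \(L_4\), and by (i) the lift of \(b_0\) meets them too. The region between these geodesics consists of one lift of each sector of \(\cU\). Therefore, for every sector \(U\) of \(\cU\), some subsegment \(\sigma_U\) of \(b_0\) runs through \(U\) from one side to the other.

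\smallskip\noindent\emph{Step 4: property (c).}
All arcs are now geodesic. Fix a sector \(U\) of \(\cU\). By (iii) we may assume that \(b_0\) misses \(\lambda_U\). The arc \(\lambda_U\) runs through the ideal triangle of \(U\) from the vertex \(o\) to the side \(\beta_U\). Hence \(\sigma_U\) cannot pass directly, within this triangle, between the two sides adjacent to \(o\). So \(\sigma_U\) begins with a segment from one of these sides to \(\beta_U\), and ends with a segment from \(\beta_U\) to the other. These two segments cut off the two vertices at \(p\), and together they meet all three sides.

This holds for every \(U\). By (\(*\)), every arc outside \(X(\cU)\) crosses \(b\) transversely. So the \(1\)-neighborhood of \(X_M\) lies in \(X(\cU)\). Applying \(h\) gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:nc}}
We start from a version of the flow in \cite{fh}. Let \(T\) be the quotient of \(\R/\Z\times\R\) by \((x,y+1)\sim(f(x),y)\), let \(\varphi_t\) be the unit-speed vertical flow, and set \(C=K\times\{0\}\). Let \(\chi\) be a continuous function supported in \(I_0\), which increases strictly from \(0\) to \(1\), equals \(1\) on an interval, and then decreases strictly to \(0\). Let \(\omega:[0,1]\to[0,1]\) be smooth, supported in \((1/4,3/4)\), and equal to \(1\) exactly on an interval. Change the speed of the flow to \(1-\chi(x)\omega(y)\) for \(0\leq y\leq1\), and let \(F_T\) be the new time-one map. It preserves \(C\) and fixes the rectangle \(\Delta=\{\chi=\omega=1\}\) pointwise. Pick a point \(z\) in the interior of \(\Delta\).

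The map \(c(x,y)=(\pi(x)+\alpha y,y)\), from \(T\) to \(\hat T=\R^2/\Z^2\), takes \(\varphi_t\) to the linear flow in the direction \((\alpha,1)\). It is a uniform limit of the homeomorphisms
\[c_m(x,y)=\big((1-y)\pi_m(x)+y\,\pi_m(f(x))+\epsilon_m,\ y\big),\qquad0\leq y\leq1.\]
Here we use lifts of the circle maps to \(\R\), and \(\epsilon_m\to0\) is chosen so that \(c_m(z)=c(z)\).

Let \(\hat\Sigma\to\hat T\) be a cover of degree \(2g-1\), unbranched away from \(c(z)\), with a single point \(\hat z\) over \(c(z)\). For instance, take the monodromies \(i\mapsto i+1\) and \(i\mapsto-i\) on \(\Z/(2g-1)\Z\), whose commutator is a cycle. Then \(\hat\Sigma\) is a square-tiled surface of genus \(g\). Let \(\Sigma\to T\) be the pull-back of this cover by \(c_1\). The \(c_m\) are isotopic relative to \(z\), so they lift to homeomorphisms \(\tilde c_m:\Sigma\to\hat\Sigma\).

The slowed flow lifts to \(\Sigma\), and we let \(F\) be its time-one map. It preserves the Cantor set \(\tilde C\) over \(C\), and fixes the disk \(\tilde\Delta\) over \(\Delta\) pointwise. By hypothesis, \(E\) is the disjoint union of a Cantor set and a nonempty closed set \(E'\). By the classification of surfaces, we may assume that \(E=\tilde C\cup E'\), where \(E'\subset\tilde\Delta\) contains the point over \(z\).

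Let \(a,a'\subset T\) be the horizontal curves at heights \(1/8\) and \(7/8\), and let \(\tilde a,\tilde a'\) be components of their preimages. A curve covering an essential curve of \(T\) is nontrivial in homology, hence nonseparating. Theorem \ref{thm:nc} is a consequence of the next three claims: the first gives zero translation length, and the other two give unbounded orbits in both graphs.

\begin{claim}\label{claim:zero}
The translation lengths of \(F\) on \(\NCdagger(\Sigma)\) and of \([F]\) on \(\NC(\Sigma\ssm E)\) vanish.
\end{claim}

\begin{claim}\label{claim:tight}
For \(n\geq1\), we have \(\dist^\dagger(\tilde a,F^n(\tilde a))\leq\dist([\tilde a'],[F^n(\tilde a)])+2\).
\end{claim}

\begin{claim}\label{claim:far}
The distance \(\dist^\dagger(\tilde a,F^n(\tilde a))\) tends to infinity.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:zero}]
Given \(k\geq 1\), choose coprime integers \(q,r\) with \(|q\alpha-r|<1/(4k)\). Let \(\ell:\hat T\to\R/\Z\) be the function \(qx-ry\), plus a constant chosen so that \(\ell(c(z))=0\). Along the slowed flow, \(\ell\circ c\) changes by less than \(1/4\) in time \(k\). Choose \(m\) so that \(\ell\circ c_m\) is within \(1/16\) of \(\ell\circ c\).

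The annulus \(\{\ell\circ c_m\neq0\}\) misses \(z\), so a component \(W\) of its preimage in \(\Sigma\) is an annulus. Take a core curve \(b\) of \(W\) which avoids \(E\) and lies over \(\{|\ell\circ c_m-1/2|<1/8\}\). It stays in \(W\) up to time \(k\). Some core curve of \(W\) avoiding \(E\) is then disjoint from both \(b\) and \(F^k(b)\). So both translation lengths are at most \(2/k\).
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:tight}]
As in \cite{fh}, we check that \(F_T^n(a)\) and \(a'\) are in minimal position. Write \(F_T^n(x,1/8)=\varphi_{t_n(x)}(x,1/8)\). We have \(t_n=n\) outside the gaps \(I_{-j}\), \(0\leq j<n\). On \(I_{-j}\), the function \(t_n\) decreases to a value in \((j+1/8,j+5/8)\), attained by the points held back by \(\Delta\), and then increases to \(n\). The curve meets \(a'\) where \(t_n\in3/4+\Z\). Near these points \(t_n\) is strictly monotone, so the intersections are transverse.

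There are three kinds of components of \(F_T^n(a)\ssm a'\) in the annulus \(T\ssm a'\). Those on which \(t_n\) is monotone cross the annulus. Those around a minimum of \(t_n\) cut off a disk containing \(\Delta\). Those on which \(t_n>n-1/4\) include parameters \(x\in K\), so they cut off a disk containing the points \(\varphi_{n-1/8}(x,1/8)\in C\). Hence the two curves are in minimal position relative to a finite subset of \(C\cup\{z\}\) containing \(z\).

Minimal position lifts to finite unbranched covers. So \(F^n(\tilde a)\) and \(\tilde a'\) are in minimal position relative to a finite subset of \(E\). As \(\tilde a\) and \(\tilde a'\) are disjoint, the claim follows from \eqref{eq:bhw}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:far}]
We use a version of the argument of Kobayashi and Luo (see \cite{mm}, and compare \cite{bhw2}). Call the direction \((\alpha,1)\) on \(\hat\Sigma\) vertical. A \emph{box} is an embedded Euclidean rectangle in \(\hat\Sigma\ssm\{\hat z\}\) with two vertical sides. A curve \emph{traverses} a box if it has a subarc in the box joining the bottom to the top. A sequence of curves is \emph{vertical} if each box is traversed by all but finitely many of its terms.

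The vertical foliation has no saddle connections and is minimal. So, given a box \(B\), every sufficiently long vertical segment passes through the middle third of \(B\) from bottom to top. It follows that there is \(R(B)>0\) such that any curve traversing a box of height at least \(R(B)\) and width at most \(1/R(B)\) also traverses \(B\).

We first show that if \((b_n)\) is vertical and \(b_n'\) is adjacent to \(b_n\) in \(\NCdagger(\hat\Sigma)\), then \((b_n')\) is vertical. Otherwise, after passing to a subsequence, some box \(B\) is traversed by no \(b_n'\). Set \(R=R(B)\). The vertical segments of length \(R+2\) issuing from \(\hat z\) form an embedded tree, and no \(b'_n\) lies in a fixed open disk containing this tree. Passing to a further subsequence, we find points \(x_n\in b_n'\) converging to a point \(x\) outside the tree. Then \(x\) is the center of a box \(B'\) of height \(2R+2\) and width at most \(1/R\). Choose four disjoint sub-boxes of full height, two on each side of \(x\). For large \(n\), the curve \(b_n\) traverses all four. Starting from \(x_n\), the curve \(b_n'\) must leave \(B'\), and it cannot reach a vertical side without meeting \(b_n\) twice. So it leaves through the top or the bottom. It therefore traverses a sub-box of height \(R\), and hence \(B\), a contradiction.

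Next, consider the part of \(F_T^n(a)\) over \(I_0\) along which \(t_n\) increases from \(1\) to \(n\). The map \(c\) sends it onto a segment of the leaf through \(c(z)\), of length at least \(n-1\), which does not contain \(c(z)\). So if \(m(n)\) is large enough, the curve \(b_n=\tilde c_{m(n)}(F^n(\tilde a))\) traverses a box of height \(n-3\) and width at most \(1/n\). Thus \((b_n)\) is vertical.

If \(\dist^\dagger(\tilde a,F^n(\tilde a))\) were constant along a subsequence, induction along paths of that length would show that the corresponding curves \(\tilde c_{m(n)}(\tilde a)\) form a vertical sequence. But these curves all lie over the circle \(\{y=1/8\}\subset\hat T\), so they all miss a fixed box.
\end{proof}

\section{Proof of Theorem \ref{thm:lengths}}
Fix a piecewise linear (PL) structure on \(\Sigma\) and a point \(z\in\Sigma\). Let \(\dist_\PL\) be the path metric of the subgraph of \(\NCdagger(\Sigma)\) spanned by the PL curves avoiding \(z\). We will see that this subgraph is connected. Fix one of its vertices \(a\). For a PL homeomorphism \(\phi\) fixing \(z\), let \(\tau_\PL(\phi)\) be its translation length for \(\dist_\PL\). We need two claims.

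\begin{claim}\label{claim:blowup}
For every PL homeomorphism \(\phi\) fixing \(z\), there are \(F\in\Map(\Sigma\ssm E)\) and a vertex \(\bar a\) of \(\NC(\Sigma\ssm E)\) such that, for all \(k\geq0\),
\[\dist(\bar a,F^k(\bar a))\leq\dist_\PL(a,\phi^k(a))\leq\dist(\bar a,F^k(\bar a))+4.\]
\end{claim}

\begin{claim}\label{claim:ivt}
The function \(\tau_\PL\) takes every positive value.
\end{claim}

The first claim gives \(\tau(F)=\tau_\PL(\phi)\), so together they prove the theorem.

\begin{proof}[Proof of Claim \ref{claim:blowup}]
Let \(\Gamma\) be the \(1\)-skeleton of a PL triangulation having \(z\) as a vertex, and let \(N\) be a regular neighborhood of \(\Gamma\). We first show that nonseparating curves \(b,b'\subset\Gamma\ssm\{z\}\) satisfy
\begin{equation}\label{eq:graph}
\dist_\PL(b,b')\leq\dist_{\NC(N\ssm\{z\})}([b],[b'])+4.
\end{equation}
Realize a geodesic of \(\NC(N\ssm\{z\})\) from \([b]\) to \([b']\) by PL curves, in minimal position with each other and with the arcs dual to the edges of \(\Gamma\). The first curve crosses only arcs dual to edges of \(b\). So it lies, together with \(b\), in the annulus formed by the thickened vertices and edges of \(b\). It is therefore at distance at most two from \(b\). The same holds at the other end, which proves \eqref{eq:graph}. Any two PL curves lie in such a graph \(\Gamma\), so \(\dist_\PL\) is finite.

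Now choose such graphs \(\Gamma_1\subset\Gamma_2\subset\cdots\), with regular neighborhoods \(N_n\), so that:
\begin{itemize}
\item \(\Gamma_{n+1}\) contains \(\phi(\Gamma_n)\) and \(\phi^{-1}(\Gamma_n)\);
\item every face of \(\Gamma_n\) contains at least two faces of \(\Gamma_{n+1}\);
\item \(\Gamma_n\) contains the curves of a \(\dist_\PL\)-geodesic from \(a\) to \(\phi^n(a)\).
\end{itemize}
Shrinking \(N_n\) towards \(\Gamma_n\) embeds it in the interior of \(N_{n+1}\). Let \(S_\infty\) be the direct limit of the surfaces \(N_n\ssm\{z\}\) under these embeddings. It has genus \(g\), and its ends are the puncture \(z\) and the nested sequences of faces. The latter form a Cantor set.

After shrinking, \(\phi\) induces an embedding of \(N_n\ssm\{z\}\) into \(N_{n+1}\ssm\{z\}\). These embeddings are compatible up to isotopy, and so are those induced by \(\phi^{-1}\). The complementary components in \(S_\infty\) of the domain and of the image are all disks minus Cantor sets. So the \(n\)-th embedding extends to a homeomorphism \(F_n\) of \(S_\infty\). By compatibility, \(F_n^{\pm1}\) is eventually constant on each isotopy class of curves. By Section \ref{sec:limits}, the \(F_n\) converge to a mapping class \(F\). If \(\bar a\) is the class of \(a\), then \(F^k(\bar a)\) is the class of \(\phi^k(a)\).

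In \(\NC(S_\infty)\), the first inequality of the claim follows from the third condition on \(\Gamma_n\). The second follows from \eqref{eq:graph}, since the curves of any path lie in some \(N_n\).

Finally, up to homeomorphism, \(\Sigma\ssm E\) is obtained from \(S_\infty\) by removing a further closed set from a punctured disk around \(z\). Represent \(F\) by a homeomorphism which is the identity on this disk, and restrict it. Distances between curves outside the disk are unchanged. Indeed, a path in \(\NC(S_\infty)\) can be pushed off the disk, and filling in ends does not increase distances.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:ivt}]
Write \(d_k(\phi)=\dist_\PL(a,\phi^k(a))\). By Claim \ref{claim:blowup}, and by \eqref{eq:gromov} applied to \(F^k\) on \(\NC(\Sigma\ssm E)\),
\[\frac{d_{2k}(\phi)-d_k(\phi)-\kappa-4}{k}\leq\tau_\PL(\phi)\leq\frac{d_k(\phi)}{k},\]
where \(\kappa\) does not depend on \(\phi\). Both bounds converge to \(\tau_\PL(\phi)\) as \(k\to\infty\). For fixed \(k\), if \(\phi'\) is uniformly close to \(\phi\), then \((\phi')^k(a)\) lies in an annular neighborhood of \(\phi^k(a)\), so \(|d_k(\phi')-d_k(\phi)|\leq2\). Hence \(\tau_\PL\) is continuous for the uniform topology.

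Now push a point \(w\notin a\cup\{z\}\) along a PL closed path filling \(\Sigma\ssm\{z\}\). This can be done through PL homeomorphisms fixing \(z\), by repeatedly moving the apex of a cone inside a small PL disk. By Kra's theorem \cite{kra}, the resulting map \(\phi\) has pseudo-Anosov class on \(\Sigma\ssm\{z,w\}\). So it has positive translation length on the curve graph of that surface \cite{mm}. A path of PL curves from \(a\) to \(\phi^k(a)\) can be moved off \(w\) by a PL homeomorphism supported near \(w\). It then gives a path at most twice as long in that curve graph. Thus \(\tau_\PL(\phi)>0\).

Each power \(\phi^m\) is joined to the identity by a path of PL homeomorphisms fixing \(z\). Along this path, \(\tau_\PL\) takes all values between \(0\) and \(m\,\tau_\PL(\phi)\).
\end{proof}

\end{document}
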